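# A short proof of the tight inequality among set hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(\alpha)$ be the largest expected time that a finite irreducible Markov chain needs to hit a set of stationary measure at least $\alpha$. Griffiths, Kang, Oliveira and Patel proved the sharp inequality $T(\alpha)\le T(\beta)+(1/\alpha-1)\,T(1-\beta)$. We prove it in a few lines by solving one linear equation and cutting the range of the solution at a quantile. The same argument shows that the average of the first $t$ distributions of the chain is within $T(1/2)/t$ of stationarity.

## 1. Introduction

Let $(X_t)_{t\ge0}$ be an irreducible Markov chain on a finite set $\Omega$, with transition matrix $P$ and stationary distribution $\pi$. For nonempty $S\subseteq\Omega$, let $\tau_S=\min\{t\ge0:X_t\in S\}$. For $\alpha\in(0,1)$, put
$$
T(\alpha)=\max\{\mathbb E_x\tau_A : x\in\Omega,\ A\subseteq\Omega,\ \pi(A)\ge\alpha\}.
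$$
The following is the main theorem of Griffiths, Kang, Oliveira and Patel [3, Theorem 1.3].

**Theorem 1.** *For every finite irreducible Markov chain and all $0<\alpha<\beta\le1/2$,*
$$
T(\alpha)\ \le\ T(\beta)+\Big(\frac1\alpha-1\Big)T(1-\beta)\ \le\ \frac{T(\beta)}{\alpha}. \tag{$\star$}
$$

### Previous results and proofs

The weaker bound $T(\alpha)\le C_\beta T(\beta)/\alpha$ for $\beta<1/2$ was noted by Oliveira [7]. It follows from the equivalence between hitting and mixing times proved by him and, independently, by Peres and Sousi [8].

The earlier proofs of Theorem 1 that I know all rest on a two-set inequality [3, Proposition 1.4]. For nonempty $A,C\subseteq\Omega$, it says
$$
\pi(A)\,\min_{y\in C}\mathbb E_y\tau_A\ \le\ (1-\pi(A))\,\max_{x\in A}\mathbb E_x\tau_C. \tag{1}
$$
One uses (1) to show that the set of states far from $A$ has small measure, and then routes the chain to $A$ through the complement of that set. Most of the work lies in (1), which has been proved in three ways.

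* The first arXiv version of [3] uses the ergodic theorem and a martingale concentration inequality.
* The published version uses a shorter argument of Peres and Sousi. It builds an auxiliary chain on $A$ from the round trips $A\to C\to A$ and takes a stationary distribution of that chain. It then applies an occupation identity for stopping times that preserve the initial distribution [3, Lemma A.1].
* Skorski [9, Lemma 1] applies the ergodic theorem to a long sequence of round trips, avoiding the concentration inequality.

### What is new

Section 2 gives a direct proof of Theorem 1. It does not use (1), round trips, an auxiliary chain, the occupation identity or the ergodic theorem. Its tools are the rank–nullity theorem and a telescoping sum.

The proof also explains the form of $(\star)$. There is a function $u$ that, in expectation, rises at speed $\pi(A)$ while the chain is outside $A$ and falls at speed $1-\pi(A)$ while it is inside. So $\pi(A)\,\mathbb E_x\tau_A$ is at most the length of the range of $u$. Cutting that range at a quantile gives two pieces, which correspond to the two terms of $(\star)$.

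The tools are classical, and related uses of them deserve credit. Bounding the range of a solution of Poisson's equation by hitting times of single states is standard for Markov decision processes (see [5]). Chen [2, Section 4] uses the solution for an indicator function to bound occupation times on the hypercube. Hermon [4] stops an eigenfunction martingale on a level set of measure at least $1/2$. To my knowledge, the quantile argument for $(\star)$ is new.

Section 3 records the examples showing sharpness. Section 4 derives two by-products, one of which is (1). The appendix shortens the proof of the second result of [3], on the possible shapes of $T$. None of these is used in Section 2.

## 2. Proof of Theorem 1

Write $Pu(x)=\sum_yP(x,y)u(y)$. We use two textbook facts, whose proofs we include.

**Poisson's equation.** *If $g:\Omega\to\mathbb R$ has $\pi$-mean zero, then $Pu-u=g$ for some $u$.*

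If $Pv=v$, the chain cannot leave the set where $v$ is maximal, so $v$ is constant. Hence the image of $P-I$ has dimension $|\Omega|-1$. Since $\pi P=\pi$, this image lies in the hyperplane of mean-zero functions, and so equals it.

**Dynkin's formula.** *If $Pu-u=g$ and $S\neq\emptyset$, then $\mathbb E_xu(X_{\tau_S})-u(x)=\mathbb E_x\sum_{t<\tau_S}g(X_t)$.*

Take expectations in $u(X_{\tau_S})-u(X_0)=\sum_{t\ge0}\mathbf 1_{\{t<\tau_S\}}\big(u(X_{t+1})-u(X_t)\big)$, conditioning the $t$-th term on $X_0,\dots,X_t$. Sum and expectation may be exchanged because $u$ is bounded and $\mathbb E_x\tau_S<\infty$.

**Proof of Theorem 1.** Fix $A$ with $a:=\pi(A)\ge\alpha$, and let $u$ solve
$$
Pu-u=a-\mathbf 1_A .
$$
The right side equals $a$ off $A$ and $-(1-a)$ on $A$. So Dynkin's formula gives, for every state $x$ and nonempty set $S$,
$$
-(1-a)\,\mathbb E_x\tau_S\ \le\ \mathbb E_xu(X_{\tau_S})-u(x)\ \le\ a\,\mathbb E_x\tau_S. \tag{2}
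$$
When $S=A$, the right inequality is an equality. Hence, for every $x$,
$$
a\,\mathbb E_x\tau_A\ \le\ \max u-\min u. \tag{3}
$$

Let $m$ be the largest value of $u$ such that $\pi(u\ge m)\ge\beta$. Then $\pi(u>m)<\beta$, so $\pi(u\le m)\ge1-\beta$. The right inequality in (2), with $S=\{u\ge m\}$ and the chain started at a minimum of $u$, gives
$$
m-\min u\ \le\ a\,T(\beta). \tag{4}
$$
The left inequality, with $S=\{u\le m\}$ and the chain started at a maximum of $u$, gives
$$
\max u-m\ \le\ (1-a)\,T(1-\beta). \tag{5}
$$
Adding (3), (4) and (5) and dividing by $a$, we get
$$
\mathbb E_x\tau_A\ \le\ T(\beta)+\Big(\frac1a-1\Big)T(1-\beta).
$$
Since $a\ge\alpha$, this proves the first inequality in $(\star)$. The second holds because $T(1-\beta)\le T(\beta)$ for $\beta\le1/2$. ∎

Note that (2)–(5) hold for every nonempty $A$ and every $\beta\in(0,1)$.

## 3. Sharpness

These examples are essentially those of [3].

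*All three terms of $(\star)$ can be equal.* Given $0<\alpha<\beta\le1/2$, choose $0<\varepsilon<\beta-\alpha$ and put $p=1-\alpha-\varepsilon$, so that $p>1-\beta$. Take states $1,2,3$. From $1$ and $3$ the chain moves to $2$. From $2$ it moves to $1$ with probability $\varepsilon/p$, moves to $3$ with probability $\alpha/p$, and otherwise stays. Then $\pi=(\varepsilon,p,\alpha)$.

Every set of measure at least $\beta$ contains state $2$, and $\pi(2)>1-\beta$. Thus $T(\beta)=T(1-\beta)=1$. Conditioning on the first step gives $(\alpha/p)\,\mathbb E_2\tau_3=1+\varepsilon/p$. Therefore $T(\alpha)\ge\mathbb E_1\tau_3=1+\mathbb E_2\tau_3=1/\alpha$, and equality holds throughout $(\star)$.

*For $\beta>1/2$ and $\alpha<\beta$, no bound $T(\alpha)\le C\,T(\beta)$ holds.* Choose $\gamma$ with $\max(\alpha,1/2)<\gamma<\beta$. The two-state chain with both rows equal to $(\gamma,1-\gamma)$ has $T(\beta)=0<T(\alpha)$.

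## 4. Two by-products

**Corollary 2.** *For every finite irreducible chain, every $x\in\Omega$, every $A\subseteq\Omega$ and every integer $t\ge1$,*
$$
\Big|\frac1t\sum_{s=0}^{t-1}P^s(x,A)-\pi(A)\Big|\ \le\ \frac{T(1/2)}{t}.
$$

*Proof.* We may assume $A\ne\emptyset$. With $u$ as in Section 2, telescoping gives
$$
\sum_{s<t}\big(\pi(A)-P^s(x,A)\big)=P^tu(x)-u(x).
$$
The right side has absolute value at most $\max u-\min u$. By (4) and (5) with $\beta=1/2$, this is at most $T(1/2)$. ∎

The constant $1$ is best possible. In the three-state chain above, $T(1/2)=1$, while the left side equals $1-\varepsilon$ for $t=1$, $x=1$ and $A=\{1\}$.

The Cesàro mixing time is the least $t$ for which the left side is at most $1/4$ for all $x$ and $A$. For any chain with at least two states, Corollary 2 bounds it by $\lceil4T(1/2)\rceil$. In [3, Theorem 1.9], a bound of this form with an unspecified constant is deduced from Theorem 1 together with a theorem of Aldous, Lovász and Winkler [1].

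**Proof of (1).** Take $a$ and $u$ as in Section 2. Let $x$ maximise $u$ on $\Omega$, and let $y$ maximise $u$ on $C$. Since $Pu(x)\le u(x)$, we have $x\in A$. Apply (2) from $y$ with $S=A$, and from $x$ with $S=C$. This gives
$$
a\,\mathbb E_y\tau_A\ \le\ u(x)-u(y)\ \le\ (1-a)\,\mathbb E_x\tau_C. \qquad ∎
$$

## Appendix. The shape theorem

The second result of [3] says that, in the limit, $(\star)$ and monotonicity are the only constraints on $T$ over $(0,1/2]$. We use the "$L$-shaped" chains of [3]. Only the verification is new: we write the chain as a sum of cycles and read off its hitting times from Kac's formula [6]. For a finite irreducible chain and nonempty $S$, that formula states
$$
\sum_{x\in S}\pi(x)\Big(1+\sum_{y\notin S}P(x,y)\,\mathbb E_y\tau_S\Big)=1. \tag{6}
$$

**Theorem 3** ([3, Theorem 1.6]). *Let $f:(0,1/2]\to\mathbb R$ be nonincreasing with $f(1/2)=1$. Then $f$ is an almost everywhere limit of functions $T(\cdot)/T(1/2)$ of finite irreducible chains if and only if $f(\alpha)\le1/\alpha$ for all $\alpha$.*

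*Proof.* By Theorem 1, such a limit satisfies $f(\alpha)\le1/\alpha$ almost everywhere. Approaching any $\alpha$ from the left and using monotonicity gives the bound everywhere.

Conversely, suppose the bound holds. Fix $n\ge2$, and put $M=2n+1$ and
$$
f_j=f\Big(\frac j{2n}\Big)+\frac1j-\frac1n\quad(1\le j\le n),\qquad
b_j=\frac{M-jf_j}{f_j-f_{j+1}}\quad(1\le j<n).
$$
We have $f_1>\dots>f_n=1$ and $jf_j<M$, so each $b_j$ is positive.

*The chain.* Take states $1,\dots,n+1$, with weights $w(n)=n+1$ and $w(x)=1$ otherwise. The total weight is $M$. Let $F$ be the sum of the following flows around directed cycles:

* flow $1$ around $n\to n-1\to\dots\to j\to n$, for each $j<n$;
* flow $b_j$ around $j\to j+1\to j$, for each $j<n$;
* flow $1$ around $n\to n+1\to n$.

For $x\ne y$ set $P(x,y)=F(x,y)/(Nw(x))$. Take $N$ large enough that these entries sum to at most $1$ in each row, and put the remainder on the diagonal. The chain is irreducible. Inflow equals outflow at each state, so $\pi=w/M$.

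*Its hitting times.* Each state $x\neq n$ jumps to $n$ with probability at least $1/N$. From $n+1$ this is the only exit, and it has probability exactly $1/N$. Thus $\max_x\mathbb E_x\tau_n=\mathbb E_{n+1}\tau_n=N$. Since $\pi(n)>1/2$, we get $T(1/2)=N$.

Put $h_j=\mathbb E_n\tau_j/N$ and $S_j=\{1,\dots,j\}$. The chain moves down only one step at a time. So for $j<n$ we have $\mathbb E_n\tau_{S_j}=Nh_j$ and $\mathbb E_{j+1}\tau_{S_j}=N(h_j-h_{j+1})$. The flow out of $S_j$ consists of $j$ units to $n$ and $b_j$ units to $j+1$. Hence (6) reads
$$
j+jh_j+b_j(h_j-h_{j+1})=M\qquad(1\le j<n).
$$
Together with $h_n=0$, these equations determine the $h_j$. By the choice of $b_j$, the solution is $h_j=f_j-1$.

*The limit.* Fix $\alpha\in(0,1/2)$ and let $j=\lceil M\alpha\rceil$, so that $2\le j<n$ for large $n$. Since $\pi(S_j)\ge\alpha$, we have $T(\alpha)\ge\mathbb E_{n+1}\tau_{S_j}=Nf_j$.

Any set of measure at least $\alpha$ has weight at least $j$. It therefore contains a state $i\in\{j-1,\dots,n\}$, because the other states have total weight $j-1$. Travelling via $n$, the chain reaches $i$ from any start in expected time at most $N+Nh_i\le Nf_{j-1}$. Hence
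$$
f_j\ \le\ T(\alpha)/T(1/2)\ \le\ f_{j-1}.
$$
As $n\to\infty$, both bounds tend to $f(\alpha)$ if $f$ is continuous at $\alpha$. Since $f$ is monotone, this covers all but countably many $\alpha$. ∎
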